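# Sharp complex convexity from the chain rule and Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short calculus proof that the best constant in the 2-uniform PL-convexity estimate for $\mathbb C$ is $\alpha/2$ when $0<\alpha\le2$. One chain of three inequalities yields both the estimate and its sharpness. There are no case distinctions, and no complex or Fourier analysis is used. The same computation proves the sharp inequality on spheres of every dimension.

## 1. Statement and background

Let $m$ be normalized arc length on the unit circle $\mathbb T$.

**Theorem 1.** *Let $0<\alpha\le 2$ and $\lambda\in\mathbb R$. The inequality*

$$
|x|^2+\lambda|y|^2\le\Big(\int_{\mathbb T}|x+\zeta y|^\alpha\,dm(\zeta)\Big)^{2/\alpha}\tag{1}
$$

*holds for all $x,y\in\mathbb C$ if and only if $\lambda\le\alpha/2$.*

This is the main theorem of Lindenberger, Müller and Schmuckenschläger [9], with both sides squared and the misprint $|x|$ corrected to $|x|^2$.

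### Known proofs

The case $\alpha=1$ goes back to Bonami [4]. Davis, Garling and Tomczak-Jaegermann [6] proved that case with elliptic integrals and posed the general case as their Problem 4. As recorded in [7], the general case follows from Weissler's hypercontractivity theorem [11], and Aleksandrov [1] gave a short complex-analytic proof. (I cite [1] and [4] through [7].) The proof in [9] uses a Green function identity, Jensen's formula, a minorant defined in three pieces, and two calculus lemmas.

The simplest earlier proof I know is the following power series argument. Its core appears in Bondarenko, Heap and Seip [5, Lemma 1], who prove more generally that $|f(0)|^2+\frac\alpha2|f'(0)|^2\le\|f\|_{H^\alpha}^2$; see also [8, §3]. Put $\beta=\alpha/2$.

1. If $|y|>|x|$, exchange $x$ and $y$. This preserves the integral and does not decrease $|x|^2+\beta|y|^2$.
2. By scaling and continuity, assume $x=1$ and $|y|<1$.
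3. Now $1+yz$ has no zero in the closed disc, so it has a holomorphic power $(1+yz)^\beta=1+\beta yz+\cdots$.
4. Parseval's identity gives $\int|1+y\zeta|^\alpha\,dm\ge1+\beta^2|y|^2$.
5. Bernoulli's inequality gives $1+\beta^2|y|^2\ge(1+\beta|y|^2)^\beta$.

Sharpness follows by expanding at $y=0$.

This argument is specific to the plane. Ivanisvili, Lindenberger, Müller and Schmuckenschläger [7] extended the theorem to $\mathbb R^n$. Their proof takes several pages and uses different methods for different ranges of the dimension and the exponent.

### What is new

The contribution of this note is the proof. We show that the right side of (1), after smoothing, has Laplacian at least $2\alpha$ in the variable $y$. This needs only the chain rule and one use of Jensen's inequality for a convex function.

The power series argument is also short on the page. The gain over it is in structure and prerequisites. All pairs $x,y$ are treated at once, with no exchange or normalization. Holomorphic powers, series and Parseval's identity are not needed, and neither is an intermediate bound that must then be compared with the target. As a result, the same few lines also prove the $n$-dimensional theorem of [7], for a larger range of exponents (Section 3).

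## 2. Proof of Theorem 1

Put $\beta=\alpha/2\in(0,1]$, and fix $x\in\mathbb C$ and $\varepsilon>0$. Consider the following smooth positive functions of $y\in\mathbb C=\mathbb R^2$:

$$
u=|x+\zeta y|^2+\varepsilon,\qquad F=\int_{\mathbb T}u^\beta\,dm(\zeta).
$$

We have $\Delta u=4$ and $|\nabla u|^2=4(u-\varepsilon)\le4u$. The chain rule

$$
\Delta (v^s)=s\,v^{s-1}\Delta v+s(s-1)\,v^{s-2}|\nabla v|^2\tag{2}
$$

therefore gives $\Delta (u^\beta)\ge4\beta^2u^{\beta-1}$. Hence

$$
\Delta \big(F^{1/\beta}\big)\;\ge\;\frac1\beta\,F^{1/\beta-1}\Delta F\;\ge\;4\beta\,F^{1/\beta-1}\int_{\mathbb T}(u^{\beta})^{1-1/\beta}\,dm\;\ge\;4\beta.\tag{3}
$$

The first step is (2) with $s=1/\beta\ge1$. The last is Jensen's inequality for the convex function $t\mapsto t^{1-1/\beta}$ on $(0,\infty)$.

The function $h=F^{1/\beta}-\beta|y|^2$ depends only on $r=|y|$, and (3) says that $(rh')'=r\Delta h\ge0$. So $h'\ge0$, and $h\ge h(0)=|x|^2+\varepsilon$. Letting $\varepsilon\to0$ proves (1) for every $\lambda\le\beta$.

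*Sharpness.* Take $x=1$ and $\varepsilon=0$, so that $u$ and $F$ are smooth and positive for $|y|<1$. At $y=0$ all three steps of (3) are equalities: the first because $F$ is radial and so $\nabla F=0$, the second because $|\nabla u|^2=4u$, and the third because $u=1$ for all $\zeta$. If (1) holds, then $F^{1/\beta}-\lambda|y|^2$ has a minimum at $0$. Its Laplacian there, $4\beta-4\lambda$, is therefore nonnegative. $\qquad\blacksquare$

### Origin of the ideas

Differentiating a squared $L^p$ norm twice, discarding the gradient term and applying Hölder's inequality is a known route to *real* uniform convexity. It is used by Ball, Carlen and Lieb [2] and by Ricard and Xu [10, Lemma 5]. The chain (3) is its analogue for the Laplacian. Blower and Ransford [3] characterized uniform PL-convexity through Laplacians of norms.

The identity $\Delta|z|^\alpha=\alpha^2|z|^{\alpha-2}$ also underlies [9]. There the resulting moment of order $\alpha-2$ is estimated by the geometric mean, whose piecewise formula leads to the case analysis. In (3) it is estimated by the unknown moment of order $\alpha$ itself, which then cancels against the factor from the chain rule.

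## 3. The same proof in every dimension

This section is not needed for Theorem 1. Let $\sigma$ be the uniform probability measure on the sphere $S^{n-1}$.

**Theorem 2.** *Let $n\ge1$ and $2-n\le p\le2$ with $p\ne0$, and put $c=(n+p-2)/n$. For all $x\in\mathbb R^n$ and $r\ge0$,*

$$
|x|^2+c\,r^2\le\Big(\int_{S^{n-1}}|x+rz|^p\,d\sigma(z)\Big)^{2/p},
$$

*and $c$ cannot be replaced by a larger constant. For $p<0$ we use the conventions $0^p=\infty$ and $\infty^{2/p}=0$.*

For $n\ge2$ and $0<p\le2$ this is the main theorem of [7]. For $n=1$ it is Bonami's two-point inequality between $L^p$ and $L^2$. For $n\ge3$ it also covers negative exponents.

*Proof.* Put $\beta=p/2\le1$, and let $dU$ be the Haar probability measure on the orthogonal group $O(n)$. For $\varepsilon>0$ and $y\in\mathbb R^n$ set

$$
u=|x+Uy|^2+\varepsilon,\qquad F=\int_{O(n)}u^\beta\,dU.
$$

The point $Uy$ is uniformly distributed on the sphere of radius $r=|y|$, so $F$ is radial. Since $\Delta u=2n$ and $|\nabla u|^2\le4u$, formula (2) gives

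$$
\frac1\beta\,\Delta (u^\beta)=2n\,u^{\beta-1}-(1-\beta)\,u^{\beta-2}|\nabla u|^2\ge2nc\,u^{\beta-1}.
$$

For both $s=1/\beta$ and $s=1-1/\beta$ we have $s(s-1)=(1-\beta)/\beta^2\ge0$. So the gradient term in $\Delta(F^{1/\beta})$ is nonnegative, and $t^{1-1/\beta}$ is convex. As $c\ge0$, we obtain, exactly as in (3),

$$
\Delta \big(F^{1/\beta}\big)\ge\frac1\beta\,F^{1/\beta-1}\Delta F\ge2nc\,F^{1/\beta-1}\int_{O(n)}(u^\beta)^{1-1/\beta}\,dU\ge2nc.\tag{4}
$$

The smooth radial function $h=F^{1/\beta}-c|y|^2$ thus satisfies $h'(0)=0$ and $(r^{n-1}h')'=r^{n-1}\Delta h\ge0$. Hence $h\ge h(0)=|x|^2+\varepsilon$. Let $\varepsilon\downarrow0$, using uniform convergence if $p>0$ and monotone convergence if $p<0$. This proves the inequality.

For sharpness take $|x|=1$ and $\varepsilon=0$. As before, every step of (4) is an equality at $y=0$. If the inequality holds with a constant $\lambda$, then $F^{1/\beta}-\lambda|y|^2$ has a minimum at $0$, which forces $2nc-2n\lambda\ge0$. $\qquad\blacksquare$
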